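\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{lemma}{section}
\numberwithin{proposition}{section}
\numberwithin{remark}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}

\begin{document}
\title{Spatial pointwise behavior of Navier-Stokes flow induced by an arbitrary rigid motion of an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Navier-Stokes flow around a 3D rigid body whose translational and angular velocities are small but otherwise arbitrary functions of time. Hishida proved the decay rate $|x|^{-1}$, with or without a wake, under a structural condition on the motion. Assuming no such condition, we bound the velocity by a parabolic potential of the past trajectory of the body, and we identify the flow explicitly up to a small multiple of this potential. For bodies that can act as propellers, the bound is attained at any given distant point for any slow trajectory. The decay rate that holds for all motions is $|x|^{-1/2}$. For every body, this rate is attained by a smooth quasi-periodic motion with two frequencies, arbitrarily close to a uniform translation. When the mean force has a positive component in some fixed direction, we determine exactly the motions for which the Oseen wake estimate holds.
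\end{abstract}

\section{Introduction}\label{intro}

Let a rigid body occupy a compact set $\R^3\setminus D\subset B_1$ with nonempty interior, where $D$ is an exterior domain of class $C^{1,1}$. The body moves through a viscous incompressible fluid with prescribed translational and angular velocities $\eta(t)$ and $\omega(t)$. In a frame that follows the body, the velocity $u$ and the pressure $p$ of the fluid satisfy
\begin{equation}\label{NS}
\begin{split}
\partial_tu+u\cdot\nabla u&=\Delta u+(\eta+\omega\times x)\cdot\nabla u-\omega\times u-\nabla p,\\
\dv u&=0,\\
u|_{\partial D}&=\eta+\omega\times x,\qquad \lim_{|x|\to\infty}u=0
\end{split}
\end{equation}
in $D\times\R$. We ask how the behavior of $u$ for large $|x|$ depends on the motion.

For a slow uniform translation, Finn \cite{Fi} constructed a steady flow which decays like $|x|^{-1}$ in a paraboloidal wake and faster outside it. Galdi and Silvestre \cite{GS07} allowed a constant rotation. They also found periodic solutions for general periodic $\eta$ and $\omega$ \cite{GS06}, without a pointwise decay rate. Galdi \cite{G22} obtained the rate $|x|^{-1}$, together with the wake, for small periodic data such that $\eta=0$ or such that $\eta$ and $\omega$ are parallel to one fixed vector. In the introduction of that paper he raised the question whether a restriction of this type is really needed. For periodic flows past a translating body we also refer to \cite{ES,ESi}, and for a body at rest to \cite{KMT}.

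The closest earlier work is due to Hishida \cite{Hi22}. Following Yamazaki \cite{Y}, he showed that \eqref{NS} has a unique small solution in $L^\infty(\R;L^{3,\infty}(D))$ for all small $\eta$ and $\omega$, periodic or not. Let $\xi(t,s)$ be the position that the origin of the body had at time $s$, as seen from the body at time $t$; see \eqref{xi}. Theorem 2.2 of \cite{Hi22} states that if
\begin{equation}\label{Hcond}
M_0:=\sup_{s<t}|\xi(t,s)+(t-s)\zeta|<\infty,\qquad \omega(t)\times\zeta=0\quad(t\in\R)
\end{equation}
for some $\zeta\in\R^3$, then
\begin{equation}\label{Hest}
\sup_{t\in\R}|u(x,t)|=O\big(|x|^{-1}(1+|\zeta||x|+\zeta\cdot x)^{-1}\big)
\end{equation}
under a further smallness condition, which depends on $M_0$ and $|\zeta|$. Thus the body has to stay within a bounded distance of a uniform motion. A gradient estimate was later obtained by Takahashi under the same hypothesis; see Asami \cite[Section 1]{As} for this and for a recent account of the subject. To our knowledge, \eqref{Hcond} is still the most general condition in the literature.

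In this paper we drop \eqref{Hcond} altogether. The weight in \eqref{Hest} is replaced by
\begin{equation}\label{W}
W(x,t)=\int_{-\infty}^t\frac{ds}{\big(1+|x-\xi(t,s)|+\sqrt{t-s}\,\big)^3}.
\end{equation}
If $\eps$ is the size of the data, we prove that $|u|\le C\eps W$ for every motion, where $C$ and the admissible size depend on $D$ alone. Far from the body, $u$ differs from an explicit Stokes flow by $O(\eps^{3/2}W)$ (Theorem \ref{main1}).

We then determine when \eqref{Hest} holds with $\zeta\neq0$ (Theorem \ref{main2}). Suppose that the mean force has a positive component in some fixed direction. Then \eqref{Hest} holds if and only if $\omega\times\zeta=0$, the body advances along the axis $\zeta$ at least linearly in time, and its transversal displacement in time $\tau$ is $O(\sqrt\tau)$. Finally, the bound by $W$ is sharp (Theorem \ref{main3}). It gives only $u=O(|x|^{-1/2})$ in general, and this rate occurs when a uniform translation is perturbed by an arbitrarily small quasi-periodic rotation. So some condition on the motion is indeed needed for the rate $|x|^{-1}$. None of our examples uses an external force.

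We start from the reduction to the whole space carried out in \cite{Hi22}. The key estimate, Lemma \ref{bilinear}, shows that the nonlinear term preserves the weight $W$ with an absolute constant, whatever the trajectory is. The idea of using the linear potential itself as a majorant is due to Kalton and Verbitsky \cite{KV}, and was applied to the Navier-Stokes system by Lemari\'e-Rieusset \cite{LR}. Point forces moving along a curve in $\R^3$ were studied by Karch and Zheng \cite{KZ} in connection with singular solutions. For the lower bounds we compute the force by a form of the Lorentz reciprocal theorem \cite{HB}. The necessity in Theorem \ref{main2} rests on a solenoidal test field with values in a narrow cone, which prevents cancellation between different parts of the trajectory. The quasi-periodic example is built by fast periodic approximation, in the spirit of Anosov and Katok \cite{AK}.

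Section \ref{result} contains the preliminaries and the statements. The three theorems are proved in sections \ref{pr1}, \ref{pr2} and \ref{pr3}, respectively.

\section{Results}\label{result}

\noindent{\bf 2.1. Notation}\medskip

We write $B_R(y)$ for the open ball of radius $R$ about $y$, and $B_R=B_R(0)$. The norms of $L^q$ and of the Lorentz space $L^{q,r}$, over $D$ or $\R^3$, are $\|\cdot\|_q$ and $\|\cdot\|_{q,r}$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing. Unless we say otherwise, the positive constants $c$ and $C$ depend only on $D$. We often use
\begin{equation}\label{morrey}
\int_{B_R(y)}|f|^j\,dx\le CR^{3-j}\|f\|_{3,\infty}^j\qquad(j=1,2).
\end{equation}

Let $\mathbb P$ be the Helmholtz projection in $\R^3$. With $\mathcal H$ the heat kernel, the kernel of $e^{t\Delta}\mathbb P$ is $E(x,t)=\mathcal H(x,t)\mathbb I+\int_t^\infty\nabla^2\mathcal H(x,s)\,ds$. It solves the heat equation, is smooth for $t\ge0$ away from $(0,0)$, and satisfies
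\begin{equation}\label{E}
|\nabla^jE(x,t)|\le C_j(|x|+\sqrt t)^{-3-j},\qquad |E(x,t)|\ge c(|x|+\sqrt t)^{-3}.
\end{equation}
The lower bound follows by homogeneity, since $\operatorname{tr}E=2\mathcal H>0$ for $t>0$ and $E(x,0)=\nabla^2(4\pi|x|)^{-1}\neq0$.

We fix a radial function $\varphi\in C_0^\infty(B_3)$ with $\varphi=1$ on $B_2$, and set
\[
\chi_a=\tfrac12\rot(\varphi\,a\times x)\quad(a\in\R^3),\qquad
b=\chi_\eta-\tfrac12\rot(\varphi|x|^2\omega).
\]
These fields are solenoidal, and in $B_2$ they equal $a$ and $\eta+\omega\times x$, respectively.
\medskip

\noindent{\bf 2.2. Solution, trajectory and force}\medskip

Our only standing assumption on the motion is
\begin{equation}\label{small}
\eta,\omega\in C^1(\R;\R^3),\qquad \sup_{t\in\R}\big(|\eta|+|\omega|+|\eta'|+|\omega'|\big)\le\eps .
\end{equation}
Statements of \cite{Hi22} are numbered as in the arXiv version.

\begin{proposition}[{\cite[Theorem 2.1, Proposition 3.2]{Hi22}}]\label{exist}
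There is $\delta\in(0,1]$ such that, under \eqref{small} with $\eps\le\delta$, problem \eqref{NS} has a mild solution $u$, unique among those that are small in $L^\infty(\R;L^{3,\infty}(D))$. It attains the boundary values in the sense of trace, and
\begin{equation}\label{ubound}
\sup_{t\in\R}\big(\|u(t)\|_{3,\infty}+\|u(t)\|_{W^{1,4}(D)}+\|u(t)\|_\infty\big)\le C\eps .
\end{equation}
For every solenoidal $\psi\in W_0^{1,2}(D)$ with bounded support, $\langle u,\psi\rangle\in C^1(\R)$ and
\begin{equation}\label{weak}
\frac d{dt}\langle u,\psi\rangle+\langle\nabla u,\nabla\psi\rangle
=\langle u,(u-\eta-\omega\times x)\cdot\nabla\psi\rangle-\langle\omega\times u,\psi\rangle .
\end{equation}
\end{proposition}

From now on $u$ is this solution. In an inertial frame, the point $x$ of the body frame is located at $y=X(t)+Q(t)x$, where $Q(t)\in SO(3)$ and
\[
X'=Q\eta,\qquad Q'x=Q(\omega\times x).
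\]
The pair $(X,Q)$ is determined by $(\eta,\omega)$ up to a fixed Euclidean motion. We call $X$ the trajectory. With $\Phi(t,s)=Q(t)^\top Q(s)$, we have
\begin{equation}\label{xi}
\xi(t,s):=Q(t)^\top\big(X(s)-X(t)\big)=-\int_s^t\Phi(t,\tau)\eta(\tau)\,d\tau .
\end{equation}

We define the net force $N=Q\mathcal N$ through the flux of momentum:
\begin{equation}\label{N}
a\cdot\mathcal N(t)=-\int_{2<|x|<3}u\cdot\big\{\Delta\chi_a+(u-\eta)\cdot\nabla\chi_a\big\}\,dx\qquad(a\in\R^3).
\end{equation}
For a smooth flow, $N$ differs from the force that the body exerts on the fluid by the time derivative of a bounded function. The two therefore have the same long time means.

Let $(H_a,\Pi_a)$ be the steady Stokes flow in $D$ which has finite Dirichlet integral, equals $a$ on $\partial D$, and vanishes at infinity. For $|x|\ge2$ it satisfies $|\nabla^jH_a|\le C_j|a||x|^{-1-j}$ and $|\Pi_a|\le C|a||x|^{-2}$; see \cite[Chapter V]{Gb}. The resistance matrix $K$, the coupling matrix $K_c$ and the Stokes drag $F$ are defined by
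\begin{equation}\label{F}
a\cdot(K\eta+K_c\omega)=\langle\nabla b,\nabla H_a\rangle,\qquad F=Q(K\eta+K_c\omega).
\end{equation}
The matrices depend only on $D$. Since $a\cdot Ka'=\langle\nabla H_{a'},\nabla H_a\rangle$, the matrix $K$ is symmetric and positive definite.
\medskip

\noindent{\bf 2.3. Main results}\medskip

\begin{theorem}\label{main1}
There is $\delta_*\in(0,\delta]$, depending only on $D$, such that for every motion satisfying \eqref{small} with $\eps\le\delta_*$,
\begin{equation}\label{upper}
|u(x,t)|\le C\eps\,W(x,t)\qquad(x\in D,\ t\in\R).
\end{equation}
For $|x|\ge2\eps^{-1/2}$ we have moreover
\begin{equation}\label{profile}
\Big|u(x,t)-\int_{-\infty}^tE\big(x-\xi(t,s),t-s\big)Q(t)^\top F(s)\,ds\Big|\le C\eps^{3/2}W(x,t).
\end{equation}
In particular,
\begin{equation}\label{half}
\sup_{t\in\R}|u(x,t)|\le C\eps|x|^{-1}+C\eps^{3/2}|x|^{-1/2}\qquad(|x|\ge1).
\end{equation}
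\end{theorem}

In the next theorem the direction of the wake may vary in the body frame.

\begin{theorem}\label{main2}
Assume \eqref{small} with $\eps\le\delta_*$, and let $n(t)$, $t\in\R$, be any family of unit vectors. Consider the following statements, whose constants may depend on the motion.
\begin{itemize}
\item[\rm(A)] There is $C>0$ such that, in $D\times\R$,
\[
|u(x,t)|\le C(1+|x|)^{-1}(1+|x|+n(t)\cdot x)^{-1}.
\]
\item[\rm(B)] The vector $e=Q(t)n(t)$ does not depend on $t$, and there are $c,M>0$ such that, for all $s<t$,
\begin{equation}\label{geom}
\begin{split}
e\cdot\big(X(t)-X(s)\big)&\ge c(t-s)-M,\\
\big|e\times\big(X(t)-X(s)\big)\big|&\le M\sqrt{1+t-s}.
\end{split}
\end{equation}
\end{itemize}
Then {\rm(B)} implies {\rm(A)}. Conversely, {\rm(A)} implies {\rm(B)} provided that
\begin{equation}\label{nondeg}
\inf_{t\in\R}\int_t^{t+T}e_0\cdot N(s)\,ds>0
\end{equation}
for some unit vector $e_0$ and some $T>0$. There is $C_*=C_*(D)$ such that \eqref{nondeg} holds, with $T$ replaced by a multiple of $T$, whenever
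\begin{equation}\label{criterion}
\inf_{t\in\R}\frac1T\int_t^{t+T}e_0\cdot F(s)\,ds\ge C_*\eps^{3/2}.
\end{equation}
\end{theorem}

The last theorem shows that \eqref{upper} and \eqref{half} cannot be improved. Here $e_1,e_2,e_3$ is the standard basis and $\mathbb T^2=\R^2/\mathbb Z^2$.

\begin{theorem}\label{main3}
There is $c=c(D)\in(0,\delta_*/2]$ with the following properties.
\begin{enumerate}
\item Assume that $K_c$ is not skew-symmetric. Let $\eps\le c$, let $X\in C^2(\R;\R^3)$ satisfy $|X'|+|X''|\le c\eps$, and let $(y,t)$ be any point with $|y-X(t)|\ge2/\eps$. Then there is a motion with trajectory $X$, satisfying \eqref{small}, such that
\[
|u(x,t)|\ge c\eps\,W(x,t)\qquad\mbox{at }x=Q(t)^\top(y-X(t)).
\]
\item Let the body be arbitrary. Let $\alpha$ be a Liouville number, $\nu=(1,\alpha)$ and $0<\lambda\le c$. Every neighborhood of $0$ in $C^\infty(\mathbb T^2)$ contains a function $h$ such that the motion
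\[
\eta(t)=\lambda e_1,\qquad\omega(t)=h(\nu t)e_3
\]
satisfies \eqref{small} with $\eps=2\lambda$, and
\[
\limsup_{|x|\to\infty}\,|x|^{1/2}\sup_{t\in\R}|u(x,t)|\ge c\lambda^{3/2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{compare}
(i) For $\zeta\ne0$, estimate \eqref{Hest} is {\rm(A)} with $n=\zeta/|\zeta|$, and $Qn$ is constant exactly when $\omega\times\zeta=0$. Under \eqref{nondeg}, the second condition in \eqref{Hcond} is therefore necessary, while the sharp form of the first is \eqref{geom}. For example, let
\[
\omega=0,\qquad \eta=\lambda e_1+\lambda(1+t^2)^{-\gamma/2}e_2
\]
with $\gamma>0$ and small $\lambda>0$. Then \eqref{criterion} holds with $e_0$ parallel to $K^{-1}e_1$. Thus {\rm(A)} holds for some $n$ if and only if $\gamma\ge1/2$, whereas \eqref{Hcond} requires $\gamma>1$.

(ii) If $|\xi(t,s)|\le M(1+t-s)^\gamma$ with $1/2\le\gamma\le1$, then splitting \eqref{W} where $M(1+t-s)^\gamma=|x|/2$ gives $u=O(|x|^{-1/(2\gamma)})$. Hence \eqref{Hest} with $\zeta=0$ already holds when the displacement in time $\tau$ is $O(\sqrt\tau)$. The rate $|x|^{-1}$ also holds on every trajectory, however curved, with $|X(t)-X(s)|\ge c|t-s|-M$; see \eqref{ballistic}.

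(iii) Periodic motions are a special case, by the Mozzi-Chasles theorem. Let $l$ be the period, $Q(0)=\mathbb I$ and $X(0)=0$. Write $X(l)=l\zeta+(\mathbb I-Q(l))a$ with $Q(l)\zeta=\zeta$. Then $Y(t)=X(t)-t\zeta-a$ satisfies $Y(t+l)=Q(l)Y(t)$ and is bounded. So either {\rm(ii)} applies with $\gamma=1/2$, or {\rm(B)} holds with $n=Q^\top\zeta/|\zeta|$.
\end{remark}

\begin{remark}
(i) The hypothesis of Theorem \ref{main3} (1) means that spinning the body about some axis produces a thrust along that axis. Moving the origin to $z$ changes $a\cdot K_ca$ by $-z\cdot(Ka\times a)$. So the hypothesis holds, after an arbitrarily small shift of the origin, for every body whose $K$ is not a multiple of $\mathbb I$, such as an elongated spheroid.

(ii) The converse in Theorem \ref{main2} needs some hypothesis on the force, since the body at rest satisfies {\rm(A)} but not {\rm(B)}. We do not know whether the fixed direction in \eqref{nondeg} can be dispensed with. Nor do we characterize the individual motions for which \eqref{Hest} holds with $\zeta=0$. As in \cite{Hi22}, all results concern small data.
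\end{remark}

\section{Proof of Theorem \ref{main1}}\label{pr1}

\noindent{\bf 3.1. The whole space problem in the inertial frame}\medskip

We assume $\eps\le\min\{\delta,1/16\}$. The following result is obtained in \cite{Hi22} by a cut-off procedure, without using \eqref{Hcond}.

\begin{proposition}[{\cite[Propositions 4.1, 4.2, Lemma 4.1]{Hi22}}]
There are fields $v$ and $g$ on $\R^3\times\R$ such that $v$ is solenoidal, $v(t)$ is bounded in $W^{1,4}(\R^3)$, $v=u$ and $g=0$ for $|x|\ge2$,
\[
\sup_{t\in\R}\|v(t)\|_{3,\infty}+\|g\|_{L^\infty(\R;L^4)}\le C\eps,
\]
and $v(t)=\int_{-\infty}^tU(t,s)\mathbb P[g-\dv(v\otimes v)](s)\,ds$ for all $t$. Here $U(t,s)\mathbb P$ is the integral operator with kernel
\[
\Phi(t,s)E\big(\Phi(t,s)^\top(x-\xi(t,s))-x',\,t-s\big).
\]
\end{proposition}

For $y=X(t)+Q(t)x$ we set
\[
V(y,t)=Q(t)v(x,t),\qquad G(y,t)=Q(t)g(x,t),\qquad\W(y,t)=W(x,t).
\]
Then $G(t)$ vanishes outside $B_2(X(t))$. Since $E(Qz,t)=QE(z,t)Q^\top$, the integral equation becomes
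\begin{equation}\label{mild}
V=SG+B(V,V),
\end{equation}
where
\[
SG(t)=\int_{-\infty}^te^{(t-s)\Delta}\mathbb PG(s)\,ds,\qquad
B(V_1,V_2)(t)=-\int_{-\infty}^te^{(t-s)\Delta}\mathbb P\dv(V_1\otimes V_2)(s)\,ds.
\]
So $V$ is a bounded mild solution of the usual Navier-Stokes system in $\R^3$ with force $G$. In particular,
\begin{equation}\label{duality}
\Big[\langle V,\Psi\rangle\Big]_{t_0}^t=\int_{t_0}^t\big\{\langle V,\partial_s\Psi+\Delta\Psi+V\cdot\nabla\Psi\rangle+\langle G,\Psi\rangle\big\}\,ds
\end{equation}
for solenoidal test fields $\Psi$. We also recall the estimate of Meyer \cite{Me} and Yamazaki \cite{Y}:
\begin{equation}\label{meyer}
\sup_t\|B(V_1,V_2)(t)\|_{3,\infty}\le C\sup_t\|V_1(t)\|_{3,\infty}\sup_t\|V_2(t)\|_{3,\infty}.
\end{equation}
\medskip

\noindent{\bf 3.2. The potential of the trajectory}\medskip

We equip $\R^3\times\R$ with the metric $\rho((y,t),(z,s))=|y-z|+|t-s|^{1/2}$. For a point $Z$ of $\R^3\times\R$ we put
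\[
A_s=(X(s),s),\qquad k_s(Z)=(1+\rho(Z,A_s))^{-3},\qquad\W^*(Z)=\int_\R k_s(Z)\,ds.
\]
Thus $\W(P)=\int_{-\infty}^tk_s(P)\,ds\le\W^*(P)$ for $P=(y,t)$. The constants in the next two lemmas are absolute.

\begin{lemma}\label{weakL3}
We have $\|\W^*(t)\|_{3,\infty}\le C$ for all $t$. Consequently,
\[
\int_{\rho(Z,A)\le r}\W^*(Z)\,dZ\le Cr^4\qquad\mbox{for all $A\in\R^3\times\R$ and $r>0$}.
\]
\end{lemma}

\begin{proof}
Let $T>0$. The part of $\W^*(\cdot,t)$ coming from $|t-s|>T$ is at most $4T^{-1/2}$. The remaining part has $L^2$ norm at most $C\int_0^T\tau^{-3/4}d\tau=CT^{1/4}$. By Chebyshev's inequality, the set where $\W^*(\cdot,t)>8T^{-1/2}$ has measure at most $CT^{3/2}$. This proves the first assertion, and the second follows from \eqref{morrey}.
\end{proof}

\begin{lemma}\label{bilinear}
For every $P=(y,t)$,
\[
\int_{\R^3\times(-\infty,t)}\frac{\W(Z)^2}{\rho(P,Z)^4}\,dZ\le C\,\W(P).
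\]
\end{lemma}

\begin{proof}
We order the points of the past trajectory by their distance from $P$. For $s<t$ put
\[
d_s=1+\rho(P,A_s),\qquad\W_s(Z)=\int_{\{\sigma<t;\ d_\sigma\ge d_s\}}k_\sigma(Z)\,d\sigma .
\]
For $Z\in\R^3\times(-\infty,t)$, symmetry gives
\[
\W(Z)^2\le\Big(\int_{-\infty}^tk_s(Z)\,ds\Big)^2\le2\int_{-\infty}^tk_s(Z)\W_s(Z)\,ds.
\]
Since $\W(P)=\int_{-\infty}^td_s^{-3}ds$, it suffices to prove, for fixed $s$ and $d=d_s$, that
\begin{equation}\label{three}
\int\rho(P,Z)^{-4}k_s(Z)\W_s(Z)\,dZ\le Cd^{-3}.
\end{equation}

Suppose first that $\rho(P,Z)\le d/2$. If $d_\sigma\ge d$, then $1+\rho(Z,A_\sigma)\ge d_\sigma/2$. Hence $k_s(Z)\le8d^{-3}$ and
\[
\W_s(Z)\le8\int_{-\infty}^t\max\{d,\sqrt{t-\sigma}\}^{-3}\,d\sigma\le Cd^{-1}.
\]
The integral of $\rho(P,Z)^{-4}$ over this region is $Cd$, so the region contributes at most $Cd^{-3}$.

If $\rho(P,Z)>d/2$, then $d+\rho(Z,A_s)\le5\rho(P,Z)$. We use $\W_s\le\W^*$ and apply Lemma \ref{weakL3} on the shells $2^{j-1}<\rho(Z,A_s)\le2^j$. The contribution is at most
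\[
C\sum_{j\in\mathbb Z}(d+2^j)^{-4}\,2^{-3j}\,2^{4j}\le Cd^{-3}.
\]
This proves \eqref{three}.
\end{proof}

\noindent{\it Proof of \eqref{upper} and \eqref{half}}.
We first show that $|SG|\le C\eps\W$. Let $P=(y,t)$. If $\rho(P,A_s)\ge4$, then \eqref{E} and the support of $G$ give
\[
|(E(t-s)*G(s))(y)|\le C\eps k_s(P).
\]
If $\rho(P,A_s)<4$, then $t-s<16$, and the same quantity is at most $\|E(t-s)\|_2\|G(s)\|_2\le C\eps(t-s)^{-3/4}$. These values of $s$ contribute at most $C\eps$. If there is any such $s$, then $|y-X(\sigma)|\le5$ for $t-1<\sigma<t$, because $|X'|\le1/16$. In that case $\W(P)\ge c$, and the claim follows.

In the norm $[V]=\sup|V|/\W$ we now have $[SG]\le C\eps$. By \eqref{E} and Lemma \ref{bilinear}, $[B(V_1,V_2)]\le C[V_1][V_2]$. For $\eps\le\delta_*(D)$, the contraction principle provides a solution $\widetilde V$ of \eqref{mild} with $[\widetilde V]\le C\eps$. By Lemma \ref{weakL3}, $\sup_t\|\widetilde V(t)\|_{3,\infty}\le C\eps$, and the same bound holds for $V$. After decreasing $\delta_*$, estimate \eqref{meyer} shows that $V=\widetilde V$. Therefore
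\begin{equation}\label{Vbound}
|V|\le C\eps\W,\qquad|B(V,V)|\le C\eps^2\W.
\end{equation}
This is \eqref{upper} for $|x|\ge2$. For $|x|<2$ it follows from \eqref{ubound}, since $W\ge c$ there.

If $t-s\le|x|/(2\eps)$, then $|x-\xi(t,s)|\ge|x|/2$, and these times contribute at most $C|x|^{-1}$ to \eqref{W}. The other times contribute at most $C(\eps/|x|)^{1/2}$. This gives \eqref{half}.\hfill$\Box$
\medskip

\noindent{\bf 3.3. The force and the explicit profile}\medskip

Let $J(t)=\int_{\R^3}G(y,t)\,dy$, so that $|J|\le C\eps$.

\begin{lemma}\label{force}
There are Lipschitz functions $\Gamma_0,\Gamma_1:\R\to\R^3$ with $|\Gamma_0|\le C\eps$ and $|\Gamma_1|\le C\eps^{1/2}$ such that, almost everywhere,
\[
J=N+\Gamma_0',\qquad|J-F-\Gamma_1'|\le C\eps^{3/2}.
\]
\end{lemma}

\begin{proof}
Take $\Psi(y,s)=\chi_a(y-X(s))$ in \eqref{duality}. Then $\langle G,\Psi\rangle=a\cdot J$. Since $\varphi$ is radial, $\chi_a(Qx)=Q\chi_{Q^\top a}(x)$. By \eqref{N}, the first term under the integral in \eqref{duality} equals $-a\cdot N$. This proves the first assertion with $a\cdot\Gamma_0=\langle V,\Psi\rangle$.

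For the second, let $|a|=1$, $L=3\eps^{-1/2}$ and $\varphi_L=\varphi(\cdot/L)$. The field $H_a$ has no flux through large spheres. So we can define a solenoidal field
\[
H_a^L=\varphi_LH_a-\mathbb B_L[H_a\cdot\nabla\varphi_L],
\]
where $\mathbb B_L$ is the rescaled Bogovskii operator \cite[Section III.3]{Gb} of the annulus $\{L<|x|<3L\}$. The field $H_a^L$ equals $H_a$ for $|x|\le L$ and vanishes for $|x|\ge3L$. On the annulus, $|\nabla^jH_a^L|\le CL^{-1-j}$ for $j\le2$.

We take $\psi=H_a^L-\chi_a$ in \eqref{weak}, and define $\Gamma$ by $a\cdot\Gamma=\langle u,\psi\rangle$. By \eqref{morrey} and \eqref{ubound}, $|\Gamma|\le C\eps L$. In the same way, the right-hand side of \eqref{weak} is bounded by
\[
C\eps^2+C\int_{2<|x|<3L}\Big(\frac{|u|^2}{|x|^2}+\frac{\eps|u|}{|x|}\Big)dx\le C\eps^2L.
\]
Next,
\[
\langle\nabla u,\nabla\chi_a\rangle=-\langle u,\Delta\chi_a\rangle=a\cdot\mathcal N+O(\eps^2).
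\]
Since $u-b$ is solenoidal and vanishes on $\partial D$, \eqref{F} gives
\[
\langle\nabla u,\nabla H_a^L\rangle=a\cdot(K\eta+K_c\omega)+\langle u-b,-\Delta H_a^L+\nabla(\varphi_L\Pi_a)\rangle .
\]
The second factor in the last pairing is supported in the closed annulus and is $O(L^{-3})$. By \eqref{morrey}, the pairing is $O(\eps/L)$. Altogether,
\[
\mathcal N=K\eta+K_c\omega+\Gamma'+O(\eps/L+\eps^2L).
\]
We multiply by $Q$ and use $Q\Gamma'=(Q\Gamma)'+O(\eps^2L)$. The assertion follows with $\Gamma_1=\Gamma_0+Q\Gamma$.
\end{proof}

The criterion \eqref{criterion} in Theorem \ref{main2} follows by integrating both relations of Lemma \ref{force} over a large multiple of $T$.

\begin{lemma}\label{parts}
Let $1\le\ell\le1/\eps$, and let $P=(y,t)$ satisfy $|y-X(t)|\ge2\ell$. Put $\rho_s=\rho(P,A_s)$ and $\mathcal E(s)=E(y-X(s),t-s)$. Then $\rho_s\ge\ell$ for all $s\le t$. For every bounded Lipschitz function $\Gamma$,
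\[
\Big|\int_{-\infty}^t\mathcal E(s)\Gamma'(s)\,ds\Big|\le C\ell^{-2}\,\W(P)\sup|\Gamma|.
\]
\end{lemma}

\begin{proof}
If $t-s\le\ell^2$, then $|X(t)-X(s)|\le\ell$. This shows that $\rho_s\ge\ell$ for all $s\le t$, and also that $\W(P)\ge c\ell^2|y-X(t)|^{-3}$. By \eqref{E},
\[
|\mathcal E'(s)|\le C(\eps\rho_s^{-4}+\rho_s^{-5})\le C\ell^{-2}\rho_s^{-3},\qquad|\mathcal E(t)|\le C\ell^{-2}\W(P).
\]
An integration by parts completes the proof.
\end{proof}

\noindent{\it Proof of \eqref{profile}}.
We use Lemma \ref{parts} with $\ell=\eps^{-1/2}\ge4$. Since $\rho_s\ge\ell$, the mean value theorem gives
\[
\big|(E(t-s)*G(s))(y)-\mathcal E(s)J(s)\big|\le C\eps\rho_s^{-4}\le C\eps^{3/2}\rho_s^{-3}.
\]
By Lemmas \ref{force} and \ref{parts}, replacing $J$ by $F$ in $\int_{-\infty}^t\mathcal EJ\,ds$ produces an error $O(\eps^{3/2}\W(P))$. Together with \eqref{mild} and \eqref{Vbound}, this yields
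\begin{equation}\label{Vprofile}
\Big|V(P)-\int_{-\infty}^t\mathcal E(s)F(s)\,ds\Big|\le C\eps^{3/2}\W(P),
\end{equation}
which is \eqref{profile} in the inertial frame.\hfill$\Box$

\section{Proof of Theorem \ref{main2}}\label{pr2}

\noindent{\bf 4.1. Sufficiency}\medskip

In this section constants may depend on the motion. Put $e(t)=Q(t)n(t)$. Let $d_t(y)$ be the distance from $y$ to the half-line $\{X(t)-\lambda e(t);\ \lambda\ge0\}$, and set
\[
w_t(y)=\big(1+|y-X(t)|+d_t(y)^2\big)^{-1}.
\]
With $z=y-X(t)$, the product $|z|(|z|+e(t)\cdot z)$ lies between $d_t(y)^2/2$ and $2d_t(y)^2$. Since $u$ and $V$ are bounded, (A) is equivalent to
\begin{equation}\label{AV}
|V(y,t)|\le Cw_t(y)\qquad\mbox{in }\R^3\times\R.
\end{equation}

Assume (B). Let $P=(y,t)$ and $r=\min_{s\le t}(1+\rho(P,A_s))$. By the first inequality of \eqref{geom}, the trajectory spends a total time of at most $CR$ in any ball of radius $R\ge1$. Also $|y-X(t)|\le|y-X(s)|+t-s$ for $s\le t$. Hence
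\begin{equation}\label{ballistic}
\W(P)\le C\sum_{j\ge0}(2^jr)^{-3}\,2^jr\le Cr^{-2},\qquad1+|y-X(t)|\le Cr^2.
\end{equation}
Both inequalities of \eqref{geom} together give $d_t(X(s))\le2M\sqrt{1+t-s}$, and so $d_t(y)\le Cr$. Thus $\W(P)\le Cw_t(y)$, and \eqref{Vbound} implies \eqref{AV}.
\medskip

\noindent{\bf 4.2. The occupation time}\medskip

From now on we assume \eqref{nondeg} and \eqref{AV}.

\begin{lemma}\label{balls}
We have $\sup_t\|w_t\|_{9/4}<\infty$. Let $R\ge2$, $\ell=|y_0-X(t)|$ and $d=d_t(y_0)$. Then
\begin{align}
\int_{B_R(y_0)}w_t\,dy&\le CR\log\Big(2+\frac{R^2}{1+\ell}\Big),&
\int_{B_R(y_0)}w_t^2\,dy&\le C\log R,\label{ball1}\\
\int_{B_R(y_0)}w_t\,dy&\le CR^3d^{-2}\ \mbox{ if }d\ge2R,&
\int_{B_R(y_0)}w_t^2\,dy&\le CR\ell^{-1}\ \mbox{ if }\ell\ge2R.\label{ball2}
\end{align}
\end{lemma}

\begin{proof}
The first bound in \eqref{ball2} is immediate. For the others, write $y-X(t)=(z_1,z')$ with $z_1$ along $e(t)$. Then $w_t\le(A+|z'|^2)^{-1}$ with $A=1+|z_1|$. If $\ell\ge2R$, we may also take $A=1+\ell/2$ on $B_R(y_0)$.

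The integral of $(A+|z'|^2)^{-1}$ over any disc of radius $R$ is at most $\pi\log(1+R^2/A)$. For $q>1$, the integral of its $q$-th power over the plane is $\pi A^{1-q}/(q-1)$. It remains to integrate in $z_1$, noting that $R^2/(1+\ell)\ge R/3$ when $\ell<2R$.
\end{proof}

We measure the time that the body has recently spent near $y_0$ by
\[
\mu(y_0,t,r)=\big|\{s\in(t-r^2,t);\ |X(s)-y_0|\le r\}\big|,\qquad m(r)=\sup_{y_0,t}\mu(y_0,t,r).
\]
The next lemma shows that this time is controlled by the flow.

\begin{lemma}\label{occupation}
There is $r_0\ge2$ such that, for all $y_0$, $t$ and $r\ge r_0$,
\begin{equation}\label{occ}
\mu(y_0,t,r)\le C\sum_R\Big(\frac rR\Big)^{7/4}\Big\{\int_{B_R(y_0)}|V(y,t)|\,dy+\frac1R\int_{t-R^2}^t\int_{B_R(y_0)}|V|^2\,dy\,ds\Big\},
\end{equation}
where $R$ runs over $r,2r,4r,\dots$
\end{lemma}

\begin{proof}
By Lemma \ref{force} and \eqref{nondeg}, after replacing $T$ by a multiple, there is $\kappa\in(0,1)$ such that $J_\tau=\int_\tau^{\tau+T}J\,ds$ satisfies
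\[
e_0\cdot J_\tau\ge\kappa,\qquad|J_\tau|\le1/\kappa\qquad(\tau\in\R).
\]
Write $y=(y_1,y')$ with $y_1$ along $e_0$. Put $a=\kappa^2/8$ and
\begin{gather*}
\phi=(1+a^2y_1^2+|y'|^2)^{-7/8},\\
\psi=\tfrac12\rot(\phi\,e_0\times y)=\big(\phi+\tfrac12y'\cdot\nabla'\phi\big)e_0-\tfrac12(\partial_1\phi)\,y'.
\end{gather*}
The component of $\psi$ along $e_0$ lies between $\phi/8$ and $\phi$. The transversal part has length at most $a\phi/2$. Hence $\psi\cdot J_\tau\ge\kappa\phi/16$ for every $\tau$.

For $r\ge1$ and $s\le t$, let
\[
\Psi(s)=e^{(t-s)\Delta}\big[r^{-7/4}\psi((\cdot-y_0)/r)\big],\qquad\varrho(y,s)=r+|y-y_0|+\sqrt{t-s}.
\]
For $0<\gamma<3$, the function $e^{(t-s)\Delta}(r+|\cdot-y_0|)^{-\gamma}$ is bounded above and below by constant multiples of $\varrho^{-\gamma}$. Since the heat kernel is positive, we obtain
\begin{equation}\label{Psi}
\Psi\cdot J_\tau\ge c\varrho^{-7/4},\qquad|\Psi|\le C\varrho^{-7/4},\qquad|\nabla\Psi|+|\partial_s\Psi|\le C\varrho^{-11/4}.
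\end{equation}

Let $\tau+T\le t$. On $\R^3\times(\tau,\tau+T)$, the support of $G$ stays within a fixed distance of $A_\tau$. So, if $r\ge r_0$ with $r_0$ large, \eqref{Psi} gives
\begin{equation}\label{block}
\begin{split}
\int_\tau^{\tau+T}\langle G,\Psi\rangle\,ds&\ge\Psi(A_\tau)\cdot J_\tau-C\varrho(A_\tau)^{-11/4}\\
&\ge c\int_\tau^{\tau+T}\varrho(A_s)^{-7/4}\,ds.
\end{split}
\end{equation}

The solenoidal field $\psi$ belongs to $L^{9/5}$. By \eqref{AV} and Lemma \ref{balls}, $V(s)$ and $(V\otimes V)(s)$ are bounded in $L^{9/4}$, and so is $G(s)$. Pairing the Duhamel formula on $(t_0,t)$ with $\Psi(t)$, we see that \eqref{duality} holds for this $\Psi$, for which $\partial_s\Psi+\Delta\Psi=0$. Moreover, $\|\Psi(t_0)\|_{9/5}\to0$ as $t_0\to-\infty$. We take $t_0=t-kT$, sum \eqref{block} over the $k$ subintervals, and let $k\to\infty$:
\[
\int_{-\infty}^t\varrho(A_s)^{-7/4}ds\le C\int_{\R^3}|V(y,t)|\,\varrho(y,t)^{-7/4}dy+C\int_{-\infty}^t\int_{\R^3}|V|^2\varrho^{-11/4}\,dy\,ds.
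\]
The left-hand side is at least $(3r)^{-7/4}\mu(y_0,t,r)$. A dyadic decomposition of the right-hand side gives \eqref{occ}.
\end{proof}

\noindent{\bf 4.3. Necessity}\medskip

\noindent{\it Step 1: the nonlinear term is of lower order}.
By \eqref{ball1}, the expression in braces in \eqref{occ} is at most $CR\log R$. Hence
\begin{equation}\label{crude}
m(r)\le Cr\log r\qquad(r\ge r_0).
\end{equation}
In particular, the set of $s\in(t-R^2,t)$ with $|X(s)-y_0|\le2R^{3/2}$ has measure at most $CR^{3/2}\log R$. We use \eqref{ball1} for these $s$ and \eqref{ball2} for the others, and find
\[
\frac1R\int_{t-R^2}^t\int_{B_R(y_0)}|V|^2\,dy\,ds\le CR^{1/2}\log^2R.
\]
We insert this in \eqref{occ}. Let $\ell=|y_0-X(t)|$ and $d=d_t(y_0)$. Using \eqref{ball1} for the first integral in \eqref{occ}, we get
\begin{equation}\label{K1}
\mu(y_0,t,r)\le Cr\log\Big(2+\frac{r^2}{1+\ell}\Big).
\end{equation}
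Using \eqref{ball2} instead for $R\le d/2$, we get
\begin{equation}\label{K2}
\mu(y_0,t,r)\le Cr\Big(\frac r{r+d}\Big)^{3/4}\log\Big(2+\frac{(r+d)^2}{1+\ell}\Big)+Cr^{1/2}\log^2r.
\end{equation}
\medskip

\noindent{\it Step 2: removal of the logarithm in \eqref{crude}}.
We enlarge $r_0$ so that $m(r)<r^2$ for $r\ge r_0$. For $\gamma\in(0,1]$, the number $\Lambda_\gamma=\sup_{r\ge r_0}m(r)/r^{1+\gamma}$ is finite by \eqref{crude}.

Given $y_0$, $t_0$ and $r\ge r_0$, choose $t\in[t_0,t_0+r^2]$ that maximizes $\ell=|X(t)-y_0|$. Then $r^2\le m(\max\{r,\ell\})$. Hence $\ell>r$ and $r^2\le\Lambda_\gamma\ell^{1+\gamma}$. Distinguishing the cases $\ell\ge r^2$ and $\ell<r^2$, we find $r^2/\ell\le\max\{1,\Lambda_\gamma r^{2\gamma}\}$. Now \eqref{K1} yields
\[
\mu(y_0,t_0,r)\le\mu(y_0,t,2r)\le Cr\big\{\log(2+\Lambda_\gamma)+\log r^{2\gamma}\big\}.
\]
Since $\log r^{2\gamma}\le2r^\gamma$, it follows that $\Lambda_\gamma\le C\log(2+\Lambda_\gamma)+C$, with $C$ independent of $\gamma$. Thus $\Lambda_\gamma$ is bounded as $\gamma\to0$, and $m(r)\le Cr$ for $r\ge r_0$.

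Let $s<t$, and let $r$ be the largest of $r_0$, $\sqrt{t-s}$ and the diameter of $X([s,t])$. Then $t-s\le m(r)\le Cr$. Consequently,
\begin{equation}\label{diam}
\operatorname{diam}X([s,t])\ge c(t-s)-C.
\end{equation}
\medskip

\noindent{\it Step 3: the past trajectory is close to the half-line}.
Take $y_0=X(s)$ and $r=\sqrt{t-s}$ in \eqref{K2}. Since $|X'|\le1$, all times in $(s,s+r)$ are counted in $\mu(y_0,t,r)$. So $\mu(y_0,t,r)\ge r$, and for large $r$ we obtain
\begin{equation}\label{confine}
\Big(1+\frac dr\Big)^{3/4}\le C\log\Big(2+\frac{(r+d)^2}{1+\ell}\Big),
\end{equation}
where $d=d_t(X(s))$ and $\ell=|X(t)-X(s)|$. As $d\le\ell\le r^2$, this gives $d\le Cr(\log r)^{4/3}$. In particular,
\begin{equation}\label{rough}
d_t(X(s))\le C(1+t-s)^{2/3}\qquad\mbox{for all }s<t.
\end{equation}
\medskip

\noindent{\it Step 4: conclusion}.
By \eqref{diam} there is a sequence $s_k\to-\infty$ with $|X(s_k)|\ge c|s_k|$. For every fixed $t$, \eqref{rough} shows that $X(s_k)/|X(s_k)|\to-e(t)$. Therefore $e(t)=e$ is constant.

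Let $s\le\sigma\le\sigma'\le t$. By \eqref{rough}, the increments of $X$ over $[s,\sigma]$, $[\sigma,\sigma']$ and $[\sigma',t]$ all lie within $C(1+t-s)^{2/3}$ of the half-line $\{\lambda e;\ \lambda\ge0\}$. Hence
\[
|X(\sigma')-X(\sigma)|\le e\cdot\big(X(t)-X(s)\big)+C(1+t-s)^{2/3}.
\]
Together with \eqref{diam}, this proves the first inequality of \eqref{geom}.

It follows that $\ell\ge cr^2$ in \eqref{confine} for large $r$. Then
\[
(1+d/r)^{3/4}\le C\log\big(2+C(1+d/r)^2\big),
\]
which forces $d\le Cr$. Since $|e\times(X(t)-X(s))|\le d$, the second inequality of \eqref{geom} holds for large $t-s$. For bounded $t-s$ it is trivial. The proof is complete.\hfill$\Box$

\section{Proof of Theorem \ref{main3}}\label{pr3}

\noindent{\bf 5.1. Optimality at a given point}\medskip

Let $P=(y,t)$. We use the notation of Lemma \ref{parts} with $\ell=1/\eps$, and put $\varrho_s=(|y-X(s)|^2+t-s)^{1/2}$. By the lower bound in \eqref{E}, there are indices $i,j$ such that
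\[
\int_{-\infty}^t\varrho_s^3\,\mathcal E_{ij}(s)^2\,ds\ge c_0\W(P)
\]
with an absolute constant $c_0>0$. The function $\varrho_s^3\mathcal E_{ij}(s)$ and its derivative are bounded on $(-\infty,t]$ by an absolute constant. So there are an absolute constant $c_1>0$ and a function $\theta\in C^2(\R)$ such that
\[
\theta'(s)=c_1\eps\varrho_s^3\mathcal E_{ij}(s)\quad(s\le t),\qquad|\theta'|+|\theta''|\le\eps/2\quad\mbox{on }\R.
\]

By hypothesis there is a unit vector $a$ with $\kappa:=a\cdot K_ca\ne0$. Write $K_ca=\kappa a+a\times a_1$. Choose $Q_0\in SO(3)$ with $Q_0a=e_j$, and let $Q(s)$ be $Q_0$ followed by the rotation through $\theta(s)$ about $e_j$. The motion $(X,Q)$ has $\omega=\theta'a$ and $\eta=Q^\top X'$. It satisfies \eqref{small} if $c\le1/4$. Since $(Qa_1)'=\theta'Q(a\times a_1)$, we have
\[
F=\kappa\theta'e_j+(Qa_1)'+QKQ^\top X'.
\]
We insert this in \eqref{Vprofile} and apply Lemma \ref{parts} to the second term. This gives
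\[
|V_i(P)|\ge\big(|\kappa|c_0c_1\eps-C\eps^2-Cc\eps-C\eps^{3/2}\big)\W(P).
\]
If $c$ is small and $\eps\le c$, the right-hand side is at least $c\eps\W(P)$. This proves the first assertion.
\medskip

\noindent{\bf 5.2. Construction of the quasi-periodic motion}\medskip

For a sequence of radii $r\to\infty$, we make the body run around a circle of radius $r$ for a time of order $r^2$. This creates a vortex with velocity of order $\lambda/r$. The body then moves away to a distance of order $\lambda r^2$ before the vortex has decayed.

Let $\beta\in(0,1/100)$, to be fixed later in terms of $D$. Choose $f\in C_0^\infty((-1/\beta-1,0))$ with $0\le f\le1$ and $f=1$ on $[-1/\beta,-\beta/4]$. Put $\beta_n=\beta^22^{-n-1}$. Let $m\ge1$ be such that the given neighborhood contains a $C^m$ ball about $0$.

Since $\alpha$ is a Liouville number, for each $n\ge1$ there are arbitrarily large primitive vectors $k_n\in\mathbb Z^2$ with
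\[
0<\gamma_n:=k_n\cdot\nu\le|k_n|^{-4(m+n)}.
\]
We choose them inductively. Each $|k_n|$ is taken as large as required below, in terms of $\beta$, $\lambda$, the neighborhood and the previous choices. In particular, $\gamma_{n+1}\le\gamma_n/4$. For large $|k_n|$ we can pick $r_n$ with
\[
\beta_n/2\le\gamma_nr_n^2\le\beta_n,\qquad\lambda r_n\int_\R f\in2\pi\mathbb Z .
\]
Define
\[
h_n(z)=\frac\lambda{r_n}\sum_{l\in\mathbb Z}f\Big(\frac{k_n\cdot z-l-1/2}{\gamma_nr_n^2}\Big),\qquad h=\sum_{n\ge1}h_n.
\]
We have $\|h_n\|_{C^{m+n}}\le C_n|k_n|^{m+n}\gamma_n^{1/2}\le C_n|k_n|^{-1}$, with $C_n$ independent of $k_n$. So we may arrange that the series converges in $C^\infty(\mathbb T^2)$, that $h$ lies in the given neighborhood, and that $|\omega|+|\omega'|\le\beta\lambda$. Then \eqref{small} holds with $\eps=2\lambda$.

We take $X(0)=0$ and $Q(0)=\mathbb I$, and identify the plane orthogonal to $e_3$ with $\mathbb C$. Then $Q(t)$ is the rotation about $e_3$ through
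\[
\theta(t)=\sum_n\theta_n(t),\qquad\theta_n(t)=\int_0^th_n(\nu s)\,ds,
\]
and $X'=\lambda e^{i\theta}$. Each bump of $h_n(\nu t)$ increases $\theta_n$ by a multiple of $2\pi$. Hence $e^{i\theta_n(t)}=q_n(\gamma_nt)$, where $q_n$ is smooth, $1$-periodic, and equal to $1$ outside $[1/2-\beta2^{-n},1/2]+\mathbb Z$. Also $\theta_n(t)=0$ for $|t|\le1/(4\gamma_n)$.

Fix $n\ge2$, and write $r=r_n$, $\gamma=\gamma_n$ and $t_n=1/(2\gamma)$. For $0\le t\le1/\gamma$ all $\theta_j$ with $j>n$ vanish. So on this interval
\[
e^{i\theta(t)}=q(\nu t)e^{i\theta_n(t)},\qquad q(z)=\prod_{j<n}q_j(k_j\cdot z).
\]
The function $q\in C^\infty(\mathbb T^2)$ does not depend on $k_n$. It has modulus one, and it equals $1$ outside a set of measure at most $\beta$. Its Fourier coefficients $\hat q_k$ therefore satisfy $|\hat q_0-1|\le2\beta$. Put $\Sigma=\{t;\ q(\nu t)\ne1\}$. Since $q_j(\gamma_jt)$ has period $1/\gamma_j$,
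\begin{equation}\label{Sigma}
|\Sigma\cap I'|\le2\beta|I'|\qquad\mbox{for every interval $I'$ with }|I'|\ge1/\gamma_{n-1}.
\end{equation}
We may assume $\beta r^2\ge1/\gamma_{n-1}$.

\begin{lemma}\label{circle}
Let $I=[t_n-r^2/\beta,\ t_n-\beta r^2/4]$ and $\tau=t_n+\beta r^2$. If $|k_n|$ is large enough, there is $y_0\in\mathbb C$ such that
\[
\big|X(t)-y_0+ire^{i\theta_n(t)}\big|\le3\beta r\quad(t\in I),\qquad|X(\tau)-y_0|\ge\lambda\beta r^2/3.
\]
\end{lemma}

\begin{proof}
On $I$ we have $\theta_n'=\Omega:=\lambda/r$. We integrate the Fourier series of $X'=\lambda q(\nu t)e^{i\theta_n}$ term by term. The zero mode gives $-ir\hat q_0e^{i\theta_n(t)}$ plus a constant. On any subinterval of $I$, the other modes contribute at most
\begin{equation}\label{modes}
\lambda\sum_{k\ne0}|\hat q_k|\min\Big\{\frac1\gamma,\ \frac2{|2\pi k\cdot\nu+\Omega|}\Big\}.
\end{equation}
We claim that this is $o(r)$ as $|k_n|\to\infty$, with the previous choices fixed. In this limit $1/r$ and $\Omega$ are both comparable to $\gamma^{1/2}$, and $|k_n|\le\gamma^{-1/4}$.

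The modes with $|k|>\gamma^{-1/4}$ contribute $o(1)$, since $q$ is smooth. Let $0<|k|\le\gamma^{-1/4}$. If $k$ is parallel to $k_n$, it is an integer multiple of $k_n$. Then $|k|\ge|k_n|$ and $|k\cdot\nu|\le\gamma^{3/4}=o(\Omega)$. These modes contribute at most $4r\sum_{|k|\ge|k_n|}|\hat q_k|=o(r)$. If $k$ is not parallel to $k_n$, then
\[
1\le|\det(k,k_n)|\le|k_n||k\cdot\nu|+|k|\gamma ,
\]
so that $|k\cdot\nu|\ge\gamma^{1/4}/2$, which is much larger than $\Omega$. These modes contribute $O(\gamma^{-1/4})=o(r)$. This proves the claim about \eqref{modes}, and the first assertion follows from $|\hat q_0-1|\le2\beta$.

In particular, $|X(t_n)-y_0|\le2r+\lambda\beta r^2/4$. On $[t_n,\tau]$ we have $e^{i\theta_n}=1$, so $X'=\lambda$ outside $\Sigma$. By \eqref{Sigma},
\[
|X(\tau)-X(t_n)|\ge(1-4\beta)\lambda\beta r^2\ge\tfrac34\lambda\beta r^2.
\]
The second assertion follows for large $r$.
\end{proof}

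\noindent{\bf 5.3. The lower bound}\medskip

In this subsection the constants $C$ and $c_2$ do not depend on $\beta$, $\lambda$ or $n$. For $s\le\tau$ put $\sigma=\tau-s$ and
\[
\Psi(y,s)=\Big(1+\frac\sigma{r^2}\Big)^{-5/2}\,\frac{e_3\times(y-y_0)}r\,\exp\Big(-\frac{|y-y_0|^2}{4(r^2+\sigma)}\Big).
\]
This field is solenoidal, $\Psi(s)=e^{\sigma\Delta}\Psi(\tau)$, and
\begin{equation}\label{swirl}
|\Psi|+r|\nabla\Psi|+r^2|\partial_s\Psi|\le C(1+\sigma/r^2)^{-2},\qquad\|\Psi(\tau)\|_{3/2,1}=Cr^2.
\end{equation}

We pair \eqref{mild} at time $\tau$ with $\Psi(\tau)$. By \eqref{meyer}, the nonlinear term is $O(\lambda^2r^2)$. The linear term is
\[
\int_{-\infty}^\tau\langle G,\Psi\rangle\,ds=\int_{-\infty}^\tau J(s)\cdot\Psi(A_s)\,ds+O(r).
\]
We use Lemma \ref{force} and integrate the term with $\Gamma_1'$ by parts. In view of \eqref{swirl},
\begin{equation}\label{pairing}
\langle V(\tau),\Psi(\tau)\rangle=\int_{-\infty}^\tau F(s)\cdot\Psi(A_s)\,ds+O(\lambda^{3/2}r^2+r).
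\end{equation}

For $s\in I\setminus\Sigma$, Lemma \ref{circle} gives $r^{-1}e_3\times(X(s)-y_0)=Q(s)e_1+O(\beta)$. Also $F(s)=\lambda Q(s)Ke_1+O(\beta\lambda)$. Since $e_1\cdot Ke_1>0$, the integrand in \eqref{pairing} is positive on $I\setminus\Sigma$ if $\beta$ is small. It is at least a constant multiple of $\lambda$ on the part of $I\setminus\Sigma$ where $\sigma\le r^2$. By \eqref{Sigma}, this part has measure at least $r^2/2$. So $I\setminus\Sigma$ contributes at least $c_2\lambda r^2$, with $c_2=c_2(D)>0$.

The remaining times lie in $(-\infty,t_n-r^2/\beta)$, in $(t_n-\beta r^2/4,\tau)$, or in $\Sigma$. By \eqref{swirl}, each of these three sets contributes at most $C\beta\lambda r^2$ in absolute value. For $\Sigma$ we apply \eqref{Sigma} on consecutive intervals of length $r^2$.

We now fix $\beta=\beta(D)$ small, and then require $\lambda\le c(D)$. For large $n$, \eqref{pairing} yields
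\[
\langle V(\tau),\Psi(\tau)\rangle\ge c_2\lambda r^2/2.
\]
By \eqref{morrey}, the region $|y-y_0|>Lr$ contributes at most $Ce^{-L}\lambda r^2$ to this pairing. We fix $L=L(D)$ so that this is at most $c_2\lambda r^2/4$. Since $\|\Psi(\tau)\|_1=Cr^3$, there is a point $y$ with
\[
|y-y_0|\le Lr,\qquad|V(y,\tau)|\ge c\lambda/r.
\]
By Lemma \ref{circle}, the point $x=Q(\tau)^\top(y-X(\tau))$ satisfies $|x|\ge\lambda\beta r^2/4$ for large $n$. Therefore $|x|^{1/2}|u(x,\tau)|\ge c\lambda^{3/2}$, and $|x|\to\infty$ as $n\to\infty$. The proof of Theorem \ref{main3} is complete.\hfill$\Box$

\end{document}
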